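\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\BE}{{\mathbb E}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\EP}{{\mathrm E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\db}{\,d^{\dagger}\beta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of solvability and energy estimates for SPDEs
with Dirichlet operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

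\begin{abstract}
We give a short proof of the theorem of Klimsiak and Rozkosz on
existence, uniqueness and regularity of probabilistic solutions of
semilinear stochastic partial differential equations associated with
time-dependent regular Dirichlet forms. The drift is monotone and may
grow arbitrarily. The proof rests on a stopping time inequality and on
a dense family of linear equations that can be solved explicitly.
\end{abstract}

\section{Introduction}

This paper deals with the stochastic partial differential equation
(SPDE)
\begin{equation}\label{spde}
du(t)=-(A_tu+f(t,x,u))\,dt-g(t,x,u)\db_t,\qquad u(T)=\varphi .
\end{equation}
Here $\beta$ is a sequence of independent Wiener processes and
$d^\dagger$ is the backward It\^o differential. The operators $A_t$
come from regular, possibly nonsymmetric, Dirichlet forms on
$H=L^2(E;m)$ with a common domain $V$. Uniformly elliptic operators in
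divergence form and fractional Laplacians are typical examples. The
data are square-integrable, $g$ is Lipschitz in $u$, and $f$ is
continuous and monotone in $u$, with no restriction on its growth.

Let $(\bX,P_z)$ be the time-space Markov process generated by
$\partial_t+A_t$. Klimsiak and Rozkosz \cite{KR} define a solution of
(\ref{spde}) as a quasi-continuous random field which, for quasi-every
$z=(s,x)$, satisfies
\[
u(z)=E_z\Big(\varphi(X_T)+\int_s^Tf(\bX_t,u(\bX_t))\,dt
+\int_s^Tg(\bX_t,u(\bX_t))\db_t\Big).
\]
They prove that there is exactly one solution, and that it solves a
backward doubly stochastic differential equation (BDSDE) along the
paths of $\bX$. Their main result is the estimate
\begin{align}\label{main}
&\sup_t\EP\|u(t)\|_H^2+\EP\int_0^T\|u(t)\|_V^2\,dt\\
&\qquad\le C\Big(\|\varphi\|_H^2+\EP\int_0^T\big(\|f(t,\cdot,0)\|_H^2
+\sum_k\|g_k(t,\cdot,0)\|_H^2\big)\,dt\Big)\nonumber
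\end{align}
(Theorem 3.7, Proposition 3.9 and Theorem 4.9 in the arXiv version of
\cite{KR}). We prove these statements, under the same hypotheses, in
Theorems \ref{th.ex} and \ref{th.en}.

In \cite{KR} the BDSDE is solved for each starting point, using a
comparison theorem and two successive monotone approximations. The
solutions are then assembled into one random field. Estimate
(\ref{main}) is obtained afterwards from a formula for the energy of
the martingale part. This requires random additive functionals,
Fukushima's decomposition, Revuz measures and a killing measure.

We need none of these tools. Our proof has two ingredients. The first
concerns linear equations. If the coefficients are products of a
random step function of time and a space-time harmonic function
$\eta$, then the solution is $\gamma(t)\eta(t,x)$, where $\gamma$ is a
real It\^o process. Such a solution is visibly quasi-continuous, and
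its energy identity is the product rule. Since these coefficients span
a dense set, both properties pass to all linear equations, and then to
Lipschitz ones. The second ingredient concerns the drift. If we stop
the difference of two solutions when it first changes sign, the
monotone term drops out, however large it is. This gives uniqueness,
and it shows that the Yosida approximations converge uniformly along
paths. Estimate (\ref{main}) holds for the approximations, and hence
for their limit.

The use of BDSDEs to study SPDEs is due to Pardoux and Peng \cite{PP}.
For Lipschitz coefficients, an analytic theory is given in \cite{DS},
and quasi-continuity of solutions for operators in divergence form is
proved in \cite{DMZ}. Monotone drifts without growth conditions are
treated variationally in \cite{MS}, under further assumptions on the
operator. Yosida approximations were applied to BDSDEs in
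\cite{QT,GHW}. The $L^2$ bounds on the approximating drifts used in
\cite{GHW} are not available here.

Several of our devices are borrowed. The stopping argument is modelled
on the proof that the Skorokhod map is Lipschitz in the supremum norm,
and is in the spirit of estimates for reflected equations
\cite{EK,NP}. Identity (\ref{ito}) is the mean of the It\^o formula of
\cite{PP}, and we obtain it by the same discretization. Identity
(\ref{energy}) is the mean of the It\^o formula of \cite{KrR}. Lemmas
\ref{lm.qe} and \ref{lm.cl} adapt standard arguments of potential
theory (compare \cite{FOT,Kl,KR}). Apart from stochastic calculus, we
quote only the deterministic linear facts (P1)--(P3) of Section
\ref{sec.forms}. The supplementary results of \cite{KR}, on gradient
dependent coefficients, mild solutions and the energy of additive
functionals, are not considered here.

\section{Estimates for general BDSDEs}\label{sec2}

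Let $\beta=(\beta^k)_{k\ge1}$ be independent standard Wiener processes
on a complete probability space $(\Omega,\FF,P)$, with expectation
$\EP$. Let $\FF^\beta_{t,T}$ be the completed $\sigma$-field generated
by their increments on $[t,T]$. Fix $s\in[0,T]$ and a second space
$(\Omega',\GG,(\GG_t)_{s\le t\le T},P')$ satisfying the usual
conditions. On the product, with the measure $\BP=P\otimes P'$ and
expectation $\BE$, we use the completed $\sigma$-fields
\[
\cA_t=\FF\otimes\GG_t,\qquad \cB_t=\FF^\beta_{t,T}\otimes\GG,\qquad
\FF_t=\FF^\beta_{t,T}\otimes\GG_t .
\]
The family $(\cA_t)$ is a right-continuous filtration. The family
$(\cB_t)$ decreases, and after time reversal
$\int_t^TG_r\db_r=\sum_k\int_t^TG^k_r\,d^\dagger\beta^k_r$ is an
ordinary It\^o integral with respect to it.

We write $|\cdot|$ also for the norm of $\ell^2$, and $\|\cdot\|_p$
for the norm of $L^p(\BP)$. For a process $Z$ we put
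$Z^*_t=\sup_{t\le r\le T}|Z_r|$ and $Z^*=Z^*_s$. The letter $c$
denotes constants depending only on $T$ and on the numbers $L,l$
below.

Let $\xi\in L^2(\cA_T)$. Let $f(t,y)\in\BR$ and $g(t,y)\in\ell^2$ be
jointly measurable random functions which, for fixed $t$, depend
$\cA_t\otimes\cB(\BR)$-measurably on $(\omega,\omega',y)$.

\begin{definition}
A solution of BDSDE$(\xi,f,g)$ is a pair $(Y,M)$ of c\`adl\`ag
processes such that $Y$ and $g(\cdot,Y)$ are $(\FF_t)$-adapted, $M$ is
a square-integrable $(\cA_t)$-martingale with $M_s=0$,
\[
\int_s^T|f(r,Y_r)|\,dr<\infty\ \mbox{ a.s.},\qquad
\BE\Big((Y^*)^2+\int_s^T|g(r,Y_r)|^2\,dr\Big)<\infty,
\]
and for $t\in[s,T]$,
\begin{equation}\label{bdsde}
Y_t=\xi+\int_t^Tf(r,Y_r)\,dr+\int_t^Tg(r,Y_r)\db_r-(M_T-M_t).
\end{equation}
\end{definition}

We consider the following hypothesis, with constants $L,l\ge0$.
\begin{enumerate}
\item[(A)] $(f(t,y)-f(t,y'))(y-y')\le L|y-y'|^2$ and
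$|g(t,y)-g(t,y')|^2\le l|y-y'|^2$ for all $t,y,y'$.
\end{enumerate}
It implies that
\begin{equation}\label{coer}
2yf(t,y)+|g(t,y)|^2\le\kappa y^2+f(t,0)^2+2|g(t,0)|^2,\qquad
\kappa=1+2L+2l .
\end{equation}

In the next lemma no moment of $a$ or $e$ is assumed to be finite.

\begin{lemma}\label{lm.stop}
Let $Z,a,e$ be measurable $(\cA_t)$-adapted processes, with $Z$
c\`adl\`ag and $a,e$ integrable in time a.s. Let $K$ be a continuous
process and $M$ a c\`adl\`ag $(\cA_t)$-martingale. Assume that $Z^*$
and $K^*$ are integrable, that $a_tZ_t\le0$, and that
\[
Z_t=Z_T+\int_t^T(a_r+e_r)\,dr+K_t-(M_T-M_t),\qquad t\in[s,T].
\]
Let $\varepsilon>0$ and $\Gamma=\{\int_s^T|e_r|\,dr\ge\varepsilon\}$.
Then
\[
|Z_t|\le\varepsilon+\BE\big(|Z_T|+2K^*_t+Z^*\one_\Gamma\,\big|\,\cA_t\big),
\qquad t\in[s,T].
\]
\end{lemma}
\begin{proof}
Put $\tau=\inf\{r\ge t:Z_r\le0\mbox{ or }
\int_t^r|e_q|\,dq\ge\varepsilon\}\wedge T$. On $[t,\tau)$ we have
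$Z>0$, so $a\le0$ there. Therefore
\[
Z_t\le Z_\tau+\varepsilon+2K^*_t-(M_\tau-M_t).
\]
By right continuity, either $Z_\tau\le0$, or $\tau=T$, or $\Gamma$
occurs. Thus $Z_\tau\le|Z_T|+Z^*\one_\Gamma$. Conditioning on $\cA_t$
gives the bound for $Z_t$. The same argument applies to $-Z$.
\end{proof}

\begin{proposition}\label{pr.stab}
Let $f,g$ satisfy {\rm(A)}. Let $(Y,M)$ solve {\rm BDSDE}$(\xi,f,g)$
and $(Y',M')$ solve {\rm BDSDE}$(\xi,f',g)$. Suppose that
$D=\int_s^T|f-f'|(r,Y'_r)\,dr$ is a.s. finite. Then for every
$\varepsilon>0$,
\[
\|(Y-Y')^*\|_{3/2}\le c\big(\varepsilon
+\|(Y-Y')^*\|_2\,\BP(D\ge\varepsilon)^{1/6}\big).
\]
In particular, {\rm BDSDE}$(\xi,f,g)$ has at most one solution.
\end{proposition}
\begin{proof}
Lemma \ref{lm.stop} applies to $Z=Y-Y'$, with
\[
a=f(\cdot,Y)-f(\cdot,Y')-LZ,\qquad e=(f-f')(\cdot,Y'),
\]
\[
K_t=L\int_t^TZ_r\,dr+\int_t^T(g(r,Y_r)-g(r,Y'_r))\db_r .
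\]
For $r\ge t$ it gives
$|Z_r|\le\varepsilon+\BE(2K^*_t+Z^*\one_\Gamma|\cA_r)$, where
$\Gamma=\{D\ge\varepsilon\}$. Let $p=3/2$. By the inequalities of Doob
and Burkholder--Davis--Gundy,
\[
\|Z^*_t\|_p\le\varepsilon+3\|Z^*\one_\Gamma\|_p
+c\,\Big\|\Big(\int_t^TZ_r^2\,dr\Big)^{1/2}\Big\|_p .
\]
For every $\delta>0$ we have $(\int_t^TZ_r^2\,dr)^{1/2}\le\delta
Z^*_t+(4\delta)^{-1}\int_t^TZ^*_r\,dr$. Taking $\delta$ small we get
\[
\|Z^*_t\|_p\le c\Big(\varepsilon+\|Z^*\one_\Gamma\|_p
+\int_t^T\|Z^*_r\|_p\,dr\Big).
\]
It remains to use Gronwall's lemma and H\"older's inequality
$\|Z^*\one_\Gamma\|_{3/2}\le\|Z^*\|_2\,\BP(\Gamma)^{1/6}$. For
uniqueness take $f'=f$ and let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{pr.apr}
Let $f,g$ satisfy {\rm(A)}, and let $(Y,M)$ be a solution of
{\rm BDSDE}$(\xi,f,g)$ with $\BE\int_s^Tf(r,Y_r)^2\,dr<\infty$. Then
\[
\BE\Big((Y^*)^2+\sup_t\Big|\int_s^tf(r,Y_r)\,dr\Big|^2\Big)
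\le c\,\BE\Big(\xi^2+\int_s^T(f(r,0)^2+|g(r,0)|^2)\,dr\Big).
\]
\end{proposition}
\begin{proof}
Denote the expectation on the right by $\Lambda$, and assume that it
is finite. Put $F=f(\cdot,Y)$ and $G=g(\cdot,Y)$. For $r<r'$,
\[
Y_r+(M_{r'}-M_r)=Y_{r'}+I+J,\qquad I=\int_r^{r'}F_q\,dq,\quad
J=\int_r^{r'}G_q\db_q .
\]
The two terms on the left are orthogonal. So are $Y_{r'}$ and $J$,
because $\BE(J|\cB_{r'})=0$. Hence
\[
\BE Y_r^2+\BE(M_{r'}-M_r)^2=\BE\Big(Y_{r'}^2+2Y_{r'}I
+\int_r^{r'}|G_q|^2\,dq+I^2+2IJ\Big).
\]
Sum over a partition of $[t,T]$ of mesh $\delta$. By the
Cauchy--Schwarz inequality the last two terms contribute
$O(\delta^{1/2})$. Letting $\delta\to0$ and using the right continuity
of $Y$, we obtain
\begin{equation}\label{ito}
\BE Y_t^2+\BE(M_T-M_t)^2=\BE\Big(\xi^2+\int_t^T(2Y_rF_r+|G_r|^2)\,dr\Big).
\end{equation}
By (\ref{coer}) and Gronwall's lemma, $\sup_t\BE Y_t^2+\BE M_T^2\le
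c\Lambda$. Now apply Lemma \ref{lm.stop} with $Z=Y$, $e=0$,
$a=F-f(\cdot,0)-LY$ and
\[
K_t=\int_t^T(f(r,0)+LY_r)\,dr+\int_t^TG_r\db_r ,
\]
and let $\varepsilon\to0$. Since $\BE(K^*)^2\le c\Lambda$, Doob's
inequality gives $\BE(Y^*)^2\le c\Lambda$. Finally, (\ref{bdsde})
expresses $\int_s^tF_r\,dr$ through $Y$, $M$ and the stochastic
integral, all of which have now been bounded.
\end{proof}

\section{Probabilistic solutions of SPDEs}

In this section we recall the framework of \cite{KR}, solve the linear
equation, and then pass to (\ref{spde}).

\subsection{Forms, processes and random fields}\label{sec.forms}

Let $E$ be a locally compact separable metric space and $m$ a Radon
measure on $E$ with full support. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the inner product and norm of $H=L^2(E;m)$, and also
of $L^2(E;m;\ell^2)$. Let $B^{(t)}$, $t\in\BR$, be regular Dirichlet
forms on $H$ in the sense of \cite{MR}, with a common domain $V$ and a
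common sector constant. We assume that $t\mapsto B^{(t)}(v,w)$ is
measurable and that, for some $c_1,c_2>0$,
\[
c_1B^{(0)}(v,v)\le B^{(t)}(v,v)\le c_2B^{(0)}(v,v),\qquad v\in V .
\]
The norm of $V$ is given by $\|v\|_V^2=B^{(0)}(v,v)+\|v\|^2$, and
$A_t$ is the generator of $B^{(t)}$. We put $E_{0,T}=(0,T]\times E$
and $m_T=dt\otimes m$.

The corresponding time-dependent form is properly associated with a
Hunt process on $\BR\times E$ (see \cite{O2,O3}), which we index by
real time. Thus $z$ always stands for $(s,x)$, and under $P_z$ the
process $\bX_t=(t,X_t)$, $t\ge s$, starts from $z$. Its life time is
$\zeta$, and all functions vanish at the cemetery. We apply Section
\ref{sec2} with $P'=P_z$ and the augmented filtration of $\bX$, and we
write $\BP_z=P\otimes P_z$. The symbol $E_z$ integrates out the
trajectory only, while $\BE_z$ is the expectation under $\BP_z$.

Sets of zero capacity are called exceptional, and ``q.e.'' means
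outside such a set. We use the following known facts. For (P1) and
(P2) see \cite{O2}, \cite[Chapter 6]{O3} and \cite[Chapters III,
IV]{St}. For (P3) see \cite[Section 3]{Kl} and \cite[Chapter 3]{LM}.

\begin{enumerate}
\item[(P1)] A Borel set $N\subset E_{0,T}$ is exceptional if and only
if, for each compact $K\subset N$ and $m_T$-a.e. $z$, the process
$P_z$-a.s. does not hit $K$. In that case it $P_z$-a.s. never visits
$N$ for q.e. $z$, and every section $\{x:(t,x)\in N\}$ is $m$-null.

\item[(P2)] A Borel function on $E_{0,T}$ is quasi-continuous if and
only if it is continuous on each member of a nest. Here a nest is an
increasing sequence of relatively closed sets $C_k\subset E_{0,T}$
such that for $m_T$-a.e. $z$, $P_z$-a.s., every piece $\{\bX_r:s\le
r\le t\}$ with $t\le T$, $t<\zeta$, lies in some $C_k$. Countably many
quasi-continuous functions have a common nest.

\item[(P3)] Put $U_{s,t}\psi(x)=E_{s,x}\psi(X_t)$. Then $\int
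U_{s,t}\psi\,dm\le\int\psi\,dm$ for $\psi\ge0$, and for $\psi\in H$ we
have $\|U_{s,t}\psi-\psi\|\to0$ as $t-s\to0$, uniformly in $s$. If
$\psi\in H$ is bounded and Borel and $b\in(0,T]$, then
\begin{equation}\label{harm}
\eta(s,x)=U_{s,b}\psi(x)
\end{equation}
is quasi-continuous on $(0,b]\times E$. It is the variational
solution, in $C((0,b];H)\cap L^2(0,b;V)$, of
$\partial_s\eta+A_s\eta=0$, $\eta(b)=\psi$. In particular, for two
such functions, $(\eta(s),\eta'(s))$ is absolutely continuous in $s$
with derivative $B^{(s)}(\eta,\eta')+B^{(s)}(\eta',\eta)$.
\end{enumerate}

A \emph{field} is a measurable function on $\Omega\times E_{0,T}$. It
is \emph{adapted} if $u(\cdot,s,x)$ is $\FF^\beta_{s,T}$-measurable
for all $(s,x)$. We call an adapted field $u$ \emph{regular} if
$u(\omega,\cdot)$ is quasi-continuous for a.e. $\omega$, and $u(\bX)$
is c\`adl\`ag on $[s,T]$, $\BP_z$-a.s., for q.e. $z$. We write $u^*$
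for the supremum of $|u(\bX_t)|$ over $t=T$ and all rational
$t\in[s,T]$.

Let $\Xi$ be a measurable $[0,\infty]$-valued function of $\omega$ and
of the trajectory $(\bX_t)_{s\le t\le T}$. We call $\Xi$
\emph{monotone} if it can only decrease when an initial part of the
trajectory is deleted. Examples are $u^*$, $\varphi(X_T)^2$ and
$\int_s^T|u(\bX_t)|\,dt$.

\begin{lemma}\label{lm.qe}
Let $\Xi$ be monotone. If $\BE_z\Xi$ is finite (resp. zero) for
$m_T$-a.e. $z$, then it is finite (resp. zero) for q.e. $z$.
\end{lemma}
\begin{proof}
Put $h(z)=\BE_z\Xi$, and let $\tau$ be the hitting time of a compact
subset of $\{h=\infty\}$. By the strong Markov property,
$E_z(h(\bX_\tau);\tau\le T)\le h(z)$. So $P_z(\tau\le T)=0$ whenever
$h(z)<\infty$, and $\{h=\infty\}$ is exceptional by (P1). For the
second assertion apply the first to $\infty\cdot\Xi$.
\end{proof}

\begin{lemma}\label{lm.cl}
Let $u_n$ be regular fields such that $(u_n-u_k)^*\to0$ in probability
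$\BP_z$ as $n,k\to\infty$, for $m_T$-a.e. $z$. Then there is a regular
field $u$ such that, along a subsequence,
\[
\sup_{s\le t\le T}|u_n(\bX_t)-u(\bX_t)|\to0\qquad
\BP_z\mbox{-a.s., for q.e. }z .
\]
\end{lemma}
\begin{proof}
Let $\mu$ be a probability measure equivalent to $m_T$, and
$\BP_\mu=\int\BP_z\,\mu(dz)$. Pass to a subsequence with
$\BP_\mu((u_{n+1}-u_n)^*>2^{-n})\le2^{-n}$. The event $\Gamma$ that
$(u_{n+1}-u_n)^*>2^{-n}$ for infinitely many $n$ is then
$\BP_\mu$-null. Its indicator is monotone, so $\BP_z(\Gamma)=0$ for
q.e. $z$. Put $u=\lim u_n$ where a finite limit exists, and $u=0$
elsewhere. This field is adapted, the asserted convergence holds, and
so $u(\bX)$ is c\`adl\`ag.

Now fix $\omega$ such that all $u_n(\omega,\cdot)$ have a common nest
$(C_k)$ and the $\omega$-section of $\Gamma$ is $P_\mu$-null. Almost
every $\omega$ qualifies. The sets
\[
C'_k=\{z\in C_k:|u_{n+1}-u_n|(\omega,z)\le2^{-n}\mbox{ for all }n\ge k\}
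\]
are closed and increasing, and $u(\omega,\cdot)$ is continuous on each
of them. By (P2), the functions $t\mapsto u_n(\omega,\bX_t)$ are
$P_\mu$-a.s. right continuous. Hence, $P_\mu$-a.s., there is $k$ such
that $|u_{n+1}-u_n|(\omega,\bX_t)\le2^{-n}$ for all $n\ge k$ and all
$t\in[s,T]$. Thus $(C'_k)$ is a nest.
\end{proof}

Let $\varphi:E\to\BR$ be Borel, and let $f$ and $g=(g_k)$ be
measurable functions on $\Omega\times E_{0,T}\times\BR$ with values in
$\BR$ and $\ell^2$. Put
\begin{align*}
\NN^2&=\|\varphi\|^2+\EP\int_0^T(\|f(t,\cdot,0)\|^2+\|g(t,\cdot,0)\|^2)\,dt,\\
\Lambda(z)&=\BE_z\Big(\varphi(X_T)^2
+\int_s^T(f(\bX_t,0)^2+|g(\bX_t,0)|^2)\,dt\Big).
\end{align*}
Our hypotheses are as follows.
\begin{enumerate}
\item[(H1)] $\NN<\infty$.
\item[(H2)] For every $y$ and $m_T$-a.e. $z$,
$\int_s^T|f(\bX_t,y)|\,dt<\infty$ $\BP_z$-a.s.
\item[(H3)] The inequalities in (A) hold with $z\in E_{0,T}$ in place
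of $t$.
\item[(H4)] $f$ is continuous in $y$.
\item[(H5)] For every $y$ the fields $f(\cdot,y)$ and $g(\cdot,y)$ are
adapted.
\end{enumerate}
Each follows from the hypothesis with the same label in \cite{KR}. For
(H2) use Fubini's theorem, and for (H3) sum over $k$. By Lemma
\ref{lm.qe}, (H2) in fact holds for q.e. $z$. By (P3) and the same
lemma, (H1) gives
\begin{equation}\label{Lam}
\int_E\Lambda(s,x)\,m(dx)\le\NN^2\ \mbox{ for all }s,\qquad
\Lambda<\infty\ \mbox{ q.e.}
\end{equation}

\begin{definition}
Let $u$, $F=f(\cdot,u)$ and $G=g(\cdot,u)$ be adapted fields. We call
$u$ a solution of (\ref{spde}) if $u(\omega,\cdot)$ is
quasi-continuous for a.e. $\omega$, and for q.e. $z$:
\begin{enumerate}
\item[(a)] $\int_s^T|F(\bX_r)|\,dr<\infty$ $\BP_z$-a.s., and
\[
\BE_z\Big(\sup_t\Big|\int_s^tF(\bX_r)\,dr\Big|^2
+\int_s^T|G(\bX_r)|^2\,dr\Big)<\infty;
\]
\item[(b)] $u(z)=E_z\Phi_s$ $P$-a.s., where
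\[
\Phi_t=\varphi(X_T)+\int_t^TF(\bX_r)\,dr+\int_t^TG(\bX_r)\db_r .
\]
\end{enumerate}
\end{definition}

This is the definition of \cite{KR}. There adaptedness is required of
the process $u(\bX)$. This makes no difference up to an exceptional
set, because $E_z\Phi_s$ is $\FF^\beta_{s,T}$-measurable. Under
(H3)--(H5), $F$ and $G$ are adapted whenever $u$ is.

We write BDSDE$_z(\varphi,f,g)$ for the equation (\ref{bdsde}) under
$\BP_z$ with data $\varphi(X_T)$, $f(\bX_t,y)$, $g(\bX_t,y)$.

\begin{lemma}\label{lm.mark}
Assume {\rm(H1)} and let $u$ be a solution of {\rm(\ref{spde})}. For
q.e. $z$ the process $u(\bX)$ has a c\`adl\`ag modification $Y$ under
$\BP_z$. It is the first component of a solution of
{\rm BDSDE}$_z(\varphi,f,g)$, and $\|Y^*\|_2\le2\|\Phi^*\|_2$.
\end{lemma}
\begin{proof}
Fix $z$ such that the process, started from $z$, a.s. never visits a
point at which (a) or (b) fails or $\Lambda=\infty$. By (P1), q.e. $z$
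qualifies. Then $\Phi^*\in L^2(\BP_z)$. With the trajectory frozen,
$\Phi_t$ is an element of $L^2(P)$. It is a measurable function of
$(\bX_r)_{r\ge t}$, and this function does not depend on $z$. So the
Markov property and (b) give
\[
\BE_z(\Phi_t|\cA_t)=E_{\bX_t}\Phi_t=u(\bX_t)\qquad\BP_z\mbox{-a.s.}
\]
Let $\tilde M$ be a c\`adl\`ag version of $\BE_z(\Phi_s|\cA_t)$. The
process $\Phi_s-\Phi_t$ is continuous and $(\cA_t)$-adapted. Hence
$Y_t=\tilde M_t-(\Phi_s-\Phi_t)$ is a c\`adl\`ag version of
$\BE_z(\Phi_t|\cA_t)$, and $Y_t=\Phi_t-(\tilde M_T-\tilde M_t)$. We
may replace $u(\bX)$ by $Y$ in the integrals defining $\Phi$, which
gives (\ref{bdsde}) with $M=\tilde M-\tilde M_s$. The bound on $Y^*$
is Doob's inequality.
\end{proof}

\subsection{Linear equations}

Let $\BL^2$ be the space of adapted fields, real or $\ell^2$-valued,
that are square-integrable with respect to $P\otimes m_T$.

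\begin{proposition}\label{pr.lin}
Let $\varphi\in H$, and let $f=F\in\BL^2$ and $g=G\in\BL^2$ be
independent of $y$. Then {\rm(\ref{spde})} has a regular solution $v$.
It belongs to $L^2(\Omega\times(0,T);V)$, and for every $t\in(0,T]$,
\begin{equation}\label{energy}
\EP\|v(t)\|^2+2\EP\int_t^TB^{(r)}(v,v)\,dr
=\|\varphi\|^2+\EP\int_t^T\big(2(F,v)+\|G\|^2\big)\,dr .
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{Lam}), condition (a) holds for q.e. $z$, and
$\BE_z(\Phi^*)^2\le c\Lambda(z)$.

\smallskip
Step 1. Call a field \emph{elementary} if it is a finite sum of terms
\[
\chi(\omega)\one_{(a,b]}(t)\,\eta(t,x).
\]
Here $\chi$ is bounded and $\FF^\beta_{b,T}$-measurable, and $\eta$ is
given by (\ref{harm}) with the same $b$ and extended by zero for
$t>b$. Elementary fields are dense in $\BL^2$. Indeed, the step fields
$\chi\one_{(a,b]}\psi$, with $\psi\in H$ bounded, span a dense
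subspace. Divide $(a,b]$ into short intervals $(a',b']$ and replace
$\psi$ by $U_{t,b'}\psi$ on each of them. By (P3) the error tends to
zero with the mesh.

\smallskip
Step 2. Suppose that $\varphi$ is bounded, that $F$ and all components
of $G$ are elementary, and that only finitely many of them are
nonzero. For $s\le r\le b$ we have $E_z\eta(\bX_r)=\eta(z)$. Also,
$E_z$ commutes with the It\^o integral, which is a bounded linear map
of the integrand. So a term $\chi\one_{(a,b]}\eta$ of $F$, or of the
component $G^k$, contributes $\gamma(s)\eta(z)$ to $E_z\Phi_s$, where
\[
\gamma(s)=\chi\cdot(b\vee s-a\vee s)\qquad\mbox{or}\qquad
\gamma(s)=\chi\cdot(\beta^k_{b\vee s}-\beta^k_{a\vee s}),
\]
respectively. The terminal value contributes a term of the same form,
with $\gamma=1$, $b=T$ and $\psi=\varphi$. Thus (b) holds for a finite
sum $v=\sum_j\gamma_j\eta_j$, in which
\[
\gamma_j(t)=\gamma_j(T)+\int_t^Tp_j\,dr+\int_t^Tq_j\db_r,\qquad
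F=\sum_jp_j\eta_j,\quad G=\sum_jq_j\eta_j .
\]
Each $\gamma_j$ is continuous, and vanishes on $[b_j,T]$ if $b_j<T$.
Each $\eta_j$ is quasi-continuous up to time $b_j$, and by the strong
Markov property $\eta_j(\bX)$ is a c\`adl\`ag martingale up to that
time. Hence $v$ is regular. Moreover,
\[
\EP\|v\|^2=\sum_{i,j}\EP(\gamma_i\gamma_j)\,(\eta_i,\eta_j),\qquad
-\frac d{dt}\EP(\gamma_i\gamma_j)
=\EP\big(p_i\gamma_j+p_j\gamma_i+\langle q_i,q_j\rangle_{\ell^2}\big).
\]
The product rule and (P3) now show that $\EP\|v\|^2$ is absolutely
continuous, with
\[
-\frac d{dt}\EP\|v\|^2=\EP\big(2(F,v)+\|G\|^2-2B^{(t)}(v,v)\big).
\]
This is (\ref{energy}).

\smallskip
Step 3. For general data choose approximations as in Step 2, with
solutions $v_n$. Let $\NN_n$ and $\Lambda_n$ be the quantities $\NN$
and $\Lambda$ for the difference between the data and their $n$-th
approximation. We may assume that $\sum_n\NN_n^2<\infty$. By
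(\ref{Lam}) and Lemma \ref{lm.qe}, $\sum_n\Lambda_n<\infty$ q.e. For
q.e. $z$, Jensen's inequality and Lemma \ref{lm.mark} applied to
$v_n-v_k$ give
\[
\EP|v_n(z)-E_z\Phi_s|^2\le c\Lambda_n(z),\qquad
\BE_z((v_n-v_k)^*)^2\le c(\Lambda_n(z)+\Lambda_k(z)).
\]
Lemma \ref{lm.cl} therefore provides a regular limit $v$, and $v$
satisfies (b). By (P1) and (\ref{Lam}), $\EP\|v_n(t)-v(t)\|^2\le
c\NN_n^2$ for every $t$. Identity (\ref{energy}) for $v_n-v_k$ then
shows that $(v_n)$ is a Cauchy sequence in $L^2(\Omega\times(0,T);V)$.
So (\ref{energy}) passes to the limit.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{th.ex}
Assume {\rm(H1)--(H5)}. Then {\rm(\ref{spde})} has a regular solution
$u$. For q.e. $z$, the process $u(\bX)$ is the first component of the
unique solution of {\rm BDSDE}$_z(\varphi,f,g)$. Any solution $u'$ of
{\rm(\ref{spde})} satisfies $u'(z)=u(z)$ $P$-a.s. for q.e. $z$.
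\end{theorem}
\begin{proof}
The last two assertions follow from Lemma \ref{lm.mark} and
Proposition \ref{pr.stab}. We prove existence in three steps.

\smallskip
Step 1 (approximation). The function $h(z,y)=f(z,y)-f(z,0)-Ly$ is
continuous and nonincreasing in $y$, and vanishes at $y=0$. Let $J_n$
be the inverse of $y\mapsto y-h(z,y)/n$, and put
\[
h_n(z,y)=h(z,J_ny)=n(J_ny-y),\qquad f_n(z,y)=f(z,0)+Ly+h_n(z,y).
\]
The map $J_n$ is nondecreasing and $1$-Lipschitz, with $J_n0=0$. So
$h_n$ is nonincreasing and $n$-Lipschitz, with $h_n(z,0)=0$. Since
$\{J_ny<a\}=\{a-h(\cdot,a)/n>y\}$, the fields $f_n(\cdot,y)$ are
adapted. Thus $f_n$ satisfies (H1)--(H5), with the same $L$, $\NN$ and
$\Lambda$ as $f$.

For $|y|\le R$, both $|h|$ and $|h_n|$ are at most
$h^R=|h(\cdot,R)|+|h(\cdot,-R)|$, and $|J_ny-y|\le h^R/n$. Hence
$f_n\to f$ uniformly in $|y|\le R$. By (H2) and dominated convergence,
for q.e. $z$ and all integers $R$,
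\begin{equation}\label{delta}
\delta_n^R:=\int_s^T\sup_{|y|\le R}|f_n-f|(\bX_t,y)\,dt\to0
\qquad\BP_z\mbox{-a.s.}
\end{equation}

For $w\in\BL^2$ let $Sw$ be the solution in Proposition \ref{pr.lin}
with data $\varphi$, $f_n(\cdot,w)$, $g(\cdot,w)$. By (\ref{energy})
and Gronwall's lemma,
\[
\EP\|(Sw-Sw')(t)\|^2\le e^T((L+n)^2+l)\int_t^T\EP\|(w-w')(r)\|^2\,dr .
\]
So some power of $S$ is a contraction of $\BL^2$. Let $w$ be the fixed
point of $S$, and let $u_n$ be the regular field $Sw$. By Lemma
\ref{lm.qe}, changing the coefficients on a $P\otimes m_T$-null set
does not change $\Phi$ under $\BP_z$, for q.e. $z$. Therefore $u_n$
solves (\ref{spde}) with $f_n$ in place of $f$.

\smallskip
Step 2 (convergence). For q.e. $z$, by Lemma \ref{lm.mark},
$Y^n=u_n(\bX)$ solves BDSDE$_z(\varphi,f_n,g)$. Proposition
\ref{pr.apr} gives
\begin{equation}\label{bound}
\BE_z\Big((u_n^*)^2+\sup_t\Big|\int_s^tf_n(\bX_r,Y^n_r)\,dr\Big|^2\Big)
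\le c\Lambda(z)<\infty .
\end{equation}
Put $D_{n,k}=\int_s^T|f_n-f_k|(\bX_t,Y^k_t)\,dt$. On the event
$\{u_k^*\le R\}$ we have $D_{n,k}\le\delta_n^R+\delta_k^R$, so
\[
\BP_z(D_{n,k}\ge\varepsilon)\le c\Lambda(z)R^{-2}
+\BP_z(\delta_n^R+\delta_k^R\ge\varepsilon).
\]
By (\ref{delta}), $D_{n,k}\to0$ in probability as $n,k\to\infty$.
Proposition \ref{pr.stab} and (\ref{bound}) now show that
$(u_n-u_k)^*\to0$ in $L^{3/2}(\BP_z)$. By Lemma \ref{lm.cl} there is a
regular field $u$ such that, along a subsequence, $Y^n\to Y:=u(\bX)$
uniformly on $[s,T]$, $\BP_z$-a.s., for q.e. $z$. In particular,
\begin{equation}\label{point}
u_n(z)\to u(z)\qquad P\mbox{-a.s., for q.e. }z .
\end{equation}

\smallskip
Step 3 (the limit equation). Almost surely, all $|Y^n|$ are bounded by
one random integer $R$. By (\ref{delta}), (H4) and dominated
convergence,
\[
\int_s^T|f_n(\bX_t,Y^n_t)-f(\bX_t,Y_t)|\,dt\to0\qquad\BP_z\mbox{-a.s.}
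\]
Condition (a) for $u$ follows from (H2), (H3), (\ref{bound}) and
Fatou's lemma. By (H3), the stochastic integrals converge in
probability. Hence the variables $\Phi_s^n$ corresponding to $u_n$
converge in probability to the variable $\Phi_s$ corresponding to $u$.
They are bounded in $L^2(\BP_z)$ by (\ref{bound}) and (H3), so they
converge in $L^1(\BP_z)$. Thus $u_n(z)=E_z\Phi^n_s\to E_z\Phi_s$ in
$L^1(P)$, and (b) follows from (\ref{point}).
\end{proof}

\section{The energy estimate}

Like Theorem 4.9 of \cite{KR}, the following result does not assume
continuity of $f$.

\begin{theorem}\label{th.en}
Assume {\rm(H1)}, {\rm(H3)} and {\rm(H5)}. Every solution $u$ of
{\rm(\ref{spde})} belongs to $L^2(\Omega\times(0,T);V)$, and
\begin{equation}\label{final}
\sup_{0<t\le T}\EP\|u(t)\|^2+\EP\int_0^TB^{(t)}(u(t),u(t))\,dt
\le3e^{(1+2L+2l)T}\NN^2 .
\end{equation}
Consequently {\rm(\ref{main})} holds, with $C$ depending only on
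$T,L,l,c_1$.
\end{theorem}
\begin{proof}
Step 1. Assume also (H2) and (H4). By uniqueness and (P1), we may take
for $u$ the solution constructed in Theorem \ref{th.ex}. Its
approximations $u_n$ satisfy (\ref{energy}) with $F=f_n(\cdot,u_n)$
and $G=g(\cdot,u_n)$. By (\ref{coer}),
\[
\EP\|u_n(t)\|^2+2\EP\int_t^TB^{(r)}(u_n,u_n)\,dr
\le2\NN^2+\kappa\int_t^T\EP\|u_n(r)\|^2\,dr .
\]
By Gronwall's lemma, the left-hand side is at most $2e^{\kappa
T}\NN^2$. By (\ref{point}) and (P1), $u_n(t)\to u(t)$ $P\otimes
m$-a.e. for every $t$. Fatou's lemma gives
$\EP\|u(t)\|^2\le2e^{\kappa T}\NN^2$.

The sequence $(u_n)$ is also bounded in $L^2(\Omega\times(0,T);V)$.
Being a.e. convergent, it converges weakly to $u$ in this space. The
quadratic form $v\mapsto\EP\int_0^TB^{(t)}(v,v)\,dt$ is nonnegative
and continuous there, hence weakly lower semicontinuous. So its value
at $u$ is at most $e^{\kappa T}\NN^2$. This proves (\ref{final}).

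\smallskip
Step 2. In the general case put $a=f(\cdot,u)-f(\cdot,0)-Lu$. Then
$au\le0$, and $a=0$ where $u=0$. Define
\[
\tilde f(z,y)=f(z,0)+Ly-|a(z)|\Big((-1)\vee\frac{y}{|u(z)|}\wedge1\Big),
\]
the last term being zero where $u(z)=0$. This function satisfies (H1)
and (H3)--(H5), with the same $L$ and $\NN$. It also satisfies (H2),
because $a(\bX)$ is a.s. integrable in time by (a), (\ref{Lam}) and
Lemma \ref{lm.mark}. Since $\tilde f(\cdot,u)=f(\cdot,u)$, the field
$u$ solves (\ref{spde}) with $\tilde f$ in place of $f$, and Step 1
applies.

Finally, (\ref{main}) follows from (\ref{final}) and the inequality
$\|v\|_V^2\le c_1^{-1}B^{(t)}(v,v)+\|v\|^2$.
\end{proof}

\begin{remark}
Solutions are defined on $(0,T]\times E$, here as in \cite{KR}, which
explains the range of $t$ in (\ref{final}). If $u(0)$ is defined as a
weak limit point of $u(t)$ in $L^2(\Omega;H)$ as $t\downarrow0$, then
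by lower semicontinuity the supremum may be taken over $[0,T]$.
\end{remark}

\end{document}
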